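\documentclass[11pt]{article}
\usepackage[toc,page]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=23.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Exp}[1]{\operatorname{e}^{#1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Toeplitz moment matrices, the first zero of the Bessel function $J_0$\\
and a sharp quantitative Baxter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Baxter's theorem, the Verblunsky coefficients of a positive weight $w$ on the unit circle are summable exactly when $\log w$ belongs to the Wiener algebra. The theorem provides no estimate. It is proved here that the $\ell^1$ norm of the Verblunsky coefficients is bounded on the ball $\|\log w\|_W\leq M$ if and only if $M<j_0=2.4048\dots$, the first positive zero of the Bessel function $J_0$. The bound is deduced from a result on complex weights $\Exp{h_++h_-}$. When the analytic part $h_+$ and the anti-analytic part $h_-$ both have Wiener norm less than $j_0/2$, the Toeplitz moment matrix has a Gauss--Borel factorization, and the inverses of its truncations are bounded on $\ell^1$ by a constant that depends only on these norms. The radius is optimal for each size of the truncation. For the proof the inverse moment matrix is expanded over lattice diagrams, and the coefficients are estimated by means of a recursion for products of Volterra operators. Lipschitz estimates, a uniform Baxter inequality and a zero-free domain for the $\tau$-functions of the Toeplitz lattice are obtained as consequences.
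\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with orthogonal polynomials on the unit circle \cite{Szego,Simon}, and with the question of how far the size of a weight controls the size of its recurrence coefficients.

We first fix some notation. The unit circle is $\T$, and integrals over $\T$ are taken with respect to normalized arc length. The Wiener algebra $W$ consists of the functions $f=\sum_{k\in\Z}f_kz^k$ with $\|f\|_W:=\sum_k|f_k|<\infty$. Our weights have the form
\begin{align}\label{weight}
w&=\Exp{h}, & h&=h_++h_-\in W, & h_\pm&=\sum_{k\geq1}h_{\pm k}z^{\pm k}.
\end{align}
The absence of a constant term in $h$ is only a normalization, as constant factors in $w$ do not change the orthogonal polynomials. We put
\begin{align*}
\tn{h}:=2\max\{\|h_+\|_W,\|h_-\|_W\},
\end{align*}
so that $\tn h=\|h\|_W$ when $h$ is real. The operator norm of a matrix on $\ell^p$ is written $\|\cdot\|_p$. Finally, $j_0=2.404825\dots$ is the first positive zero of $J_0(x)=\sum_{m\geq0}(-x^2/4)^m/m!^2$, and $\rho:=j_0/2$.

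The monic orthogonal polynomials $P_n$ of a positive weight satisfy the Szeg\H{o} recursion
\begin{align}\label{szego}
P_n&=zP_{n-1}+\alpha_nP_{n-1}^*, & P_n^*(z)&:=z^n\overline{P_n(1/\bar z)},
\end{align}
where $\alpha_n:=P_n(0)$, $n\geq1$, are the Verblunsky coefficients.\footnote{In \cite{Simon} this name is given to the numbers $-\overline{P_{n+1}(0)}$, which have the same moduli.} To first order in $h$ one has $\alpha_n=-h_{-n}$. Baxter's theorem \cite{Baxter1}, see also \cite[Chapter 5]{Simon}, is the nonlinear counterpart of this relation: $\sum_n|\alpha_n|<\infty$ if and only if the measure of orthogonality has a density $w$ with $\log w\in W$. The difficult implication goes from the weight to the coefficients. It rests on Baxter's inequality \cite{Baxter2}, that is, on an $\ell^1$ bound for the inverses of the $n\times n$ Toeplitz matrices $T_n$ of $w$. This bound is basic for the finite section method \cite{GF,BS} and for linear prediction \cite{Bingham}. Its proof applies once $n$ is so large that certain Fourier tails are small, and so the constants depend on the whole function $w$ and not only on a norm. Versions that hold uniformly over a family of weights, such as the one in \cite{MMP}, are proved under uniform decay assumptions.

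M. Alexis, G. Mnatsakanyan and K. Oganesyan \cite{AMO} have recently stressed that Baxter's equivalence is only qualitative, and have asked whether, and in what form, it can be made quantitative. Their results and their specific questions concern the entries of the nonlinear Fourier transform. In the $SU(2)$ case there are estimates for small data in \cite{DLNW,Mna,AMO}, and counterexamples to several global estimates in \cite{AMO}. Here we consider the problem in Baxter's original setting, where it amounts to deciding for which $M$ the quantity
\begin{align}\label{defB}
B(M):=\sup\Big\{\sum_{n\geq1}|\alpha_n| : w=\Exp{h}\text{ as in \eqref{weight}},\ h\text{ real},\ \|h\|_W\leq M\Big\}
\end{align}
is finite. The converse direction is elementary and quantitative, since \eqref{szego} gives $\|P_n\|_W\leq\exp\sum_k|\alpha_k|$. It is known that inversion in $W$ is not norm controlled, see N. Nikolski \cite{Nikolski}. This does not decide the matter, because a bound on $\|h\|_W$ already controls $w$, $1/w$, the Wiener--Hopf factors of $w$ and their inverses.

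We approach \eqref{defB} through complex weights. For these the first question is whether the orthogonal polynomials exist, or equivalently whether all the matrices $T_n$ are invertible. A Neumann series gives this, with an $\ell^1$ bound, for $\tn h<\log 2$. The sectoriality argument of A. Brown and P. Halmos \cite{BH,BS} gives it for $\tn h<\pi/2$, but with a bound on $\ell^2$ only. We know of no earlier result that goes further in terms of $\tn h$.

Our aim is to show that both problems have the same threshold, namely $j_0$. We prove that for $\tn h<j_0$ every $T_n$ is invertible, with
\begin{align*}
\sup_n\|T_n^{-1}\|_1\leq \frac{C}{j_0-\tn h},
\end{align*}
where $C$ is an absolute constant. Neither the radius nor the order of growth can be improved, even for positive weights. It follows that
\begin{align*}
B(M)<\infty\quad\Longleftrightarrow\quad M<j_0 .
\end{align*}
In particular, Baxter's theorem has no quantitative form that is valid for all values of $\|\log w\|_W$.

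Several known ideas enter the proof. Expansions of Toeplitz matrices over walks confined to an interval go back to M. Kac \cite{Kac}. L. Carlitz, R. Scoville and T. Vaughan \cite{CSV} found that the Taylor coefficients of $1/J_0$ count pairs of permutations without a common rise, and this turns out to be the extremal case of our expansion. The encoding of rises and falls by integral operators is in the spirit of \cite{EKP}. The lower bound uses polynomials whose powers have almost disjoint spectra, which is the mechanism of the Wiener--Pitt phenomenon \cite{WP,Nikolski}.

The paper is organized as follows. In \S\ref{moment} we expand the inverse moment matrix over lattice diagrams. In \S\ref{transfer} we find a recursion for the coefficients of this expansion and use it to bound them at the optimal exponential rate. In \S\ref{baxter} we deduce the existence of the factorization, the quantitative Baxter theorem and its optimality, and we apply the results to the Toeplitz lattice. Two auxiliary proofs are given in the Appendix.

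\section{Toeplitz moment matrices, $LU$ factorization and lattice diagrams}\label{moment}

In this section we express the Verblunsky coefficients through the inverses of the truncated moment matrices. We then expand these inverses in powers of $h_+$ and $h_-$.

\subsection{Orthogonal polynomials for complex weights}

\begin{definition}
For a weight $w=\sum_kc_kz^k$ as in \eqref{weight}, the truncated moment matrices and their determinants are
\begin{align*}
T_n=T_n(w)&:=(c_{s-s'})_{s,s'=0}^{n-1}, & \Delta_n&:=\det T_n .
\end{align*}
The weight is quasi-definite if $\Delta_n\neq0$ for all $n\geq1$.
\end{definition}

Quasi-definiteness is the condition for the semi-infinite moment matrix to have a Gauss--Borel, or $LU$, factorization. When it holds, there is for each $n\geq 1$ a unique monic polynomial $P_n$ of degree $n$ with $\int_\T P_nz^{-k}w=0$ for $0\leq k<n$. We set $\alpha_n:=P_n(0)$ and $H_n:=\Delta_{n+1}/\Delta_n$. The second family of Verblunsky coefficients, $\tilde\alpha_n$, is obtained in the same way from the weight $w(z^{-1})$. We shall need the following standard facts.

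\begin{pro}\label{basic}
\begin{enumerate}
\item If $w$ is quasi-definite then
\begin{align}\label{alpha}
\alpha_n&=H_n\,(T_{n+1}^{-1})_{0,n}, & |H_n|&\leq\|w\|_W+\|w\|_W^2\|T_n^{-1}\|_1 .
\end{align}
\item If $h$ is real then $1\leq H_n\leq\|w\|_W$ and
\begin{align}\label{converse}
\|T_n^{-1}\|_1\leq2\exp\Big(2\sum_{k\geq1}|\alpha_k|\Big).
\end{align}
\end{enumerate}
\end{pro}
\begin{proof}
See Appendix \ref{proofs}.
\end{proof}

\subsection{Expansion of the inverse moment matrix}

We give $\Z^2$ the product order. A chain is a totally ordered subset, possibly empty.

\begin{definition}
Let $I$ and $I'$ be finite intervals of integers, possibly empty, whose elements label the columns and the rows respectively. A diagram in $I\times I'$ is a subset $R\subset I\times I'$ such that
\begin{align}\label{rect}
(i,j'),(i',j)\in R,\quad i\leq i',\quad j\leq j'\qquad\Longrightarrow\qquad\{i,\dots,i'\}\times\{j,\dots,j'\}\subset R .
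\end{align}
The diagram obtained by deleting the first $k$ columns and the first $l$ rows is denoted by $R^{k,l}$.
\end{definition}

The intervals $I$ and $I'$ are part of the data, so a diagram may have empty rows and columns. By \eqref{rect}, the points of $R$ in any one row or column are consecutive. A diagram rotated through the angle $\pi$ is again a diagram.

\begin{definition}
Let $R$ be a diagram in $\{0,\dots,m\}\times\{0,\dots,r\}$ that contains $(0,0)$ and $(m,r)$. Its M\"obius sum is
\begin{align}\label{mu}
\mu(R):=\sum(-1)^{d}\prod_{a=1}^{d}\frac{1}{(i_a-i_{a-1})!\,(i'_a-i'_{a-1})!},
\end{align}
where the sum runs over all chains $(0,0)=(i_0,i'_0)<(i_1,i'_1)<\dots<(i_d,i'_d)=(m,r)$ contained in $R$.
\end{definition}

The matrix $T_n(\Exp{xh_++yh_-})$ is an entire function of $(x,y)\in\C^2$ and equals $\I$ at the origin. Near the origin we can therefore write
\begin{align}\label{taylor}
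T_n(\Exp{xh_++yh_-})^{-1}=\sum_{m,r\geq0}x^my^rZ_n^{m,r}.
\end{align}

\begin{pro}\label{expansion}
For $0\leq s,s'<n$ we have
\begin{align}\label{words}
(Z_n^{m,r})_{s',s}=\sum_{\nu,\nu'}h_{\nu_1}\cdots h_{\nu_m}\,h_{-\nu'_1}\cdots h_{-\nu'_r}\;\mu(R_{\nu,\nu'}).
\end{align}
The sum runs over the sequences of positive integers $\nu=(\nu_1,\dots,\nu_m)$ and $\nu'=(\nu_1',\dots,\nu_r')$ with $s+\sum_a\nu_a-\sum_b\nu'_b=s'$, and $R_{\nu,\nu'}$ is the diagram
\begin{align*}
R_{\nu,\nu'}:=\Big\{(i,j)\in\{0,\dots,m\}\times\{0,\dots,r\} : 0\leq s+\sum_{a\leq i}\nu_a-\sum_{b\leq j}\nu'_b<n\Big\}.
\end{align*}
\end{pro}
\begin{proof}
The expression that defines $R_{\nu,\nu'}$ increases with $i$ and decreases with $j$, so \eqref{rect} holds. Near the origin, the left hand side of \eqref{taylor} is the Neumann series
\begin{align*}
\sum_{d\geq0}(-1)^d\Big(\sum_{(i,j)\neq(0,0)}\frac{x^iy^j}{i!\,j!}\,T_n(h_+^ih_-^j)\Big)^d .
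\end{align*}
Reading each product from right to left, the terms in $x^my^r$ are indexed by the chains from $(0,0)$ to $(m,r)$ in the full rectangle, with the numerical factors that appear in \eqref{mu}. Now expand every factor $h_\pm$ in its Fourier series, which converges absolutely. The matrix $T_n(z^k)$ sends the basis vector $e_s$ to $e_{s+k}$ if $0\leq s+k<n$, and to zero otherwise. Hence, for given $\nu$ and $\nu'$, a chain contributes exactly when all its points lie in $R_{\nu,\nu'}$.
\end{proof}

\paragraph{Example.} Let $\mu_m$ be the M\"obius sum of the diagonal $\{(i,i):0\leq i\leq m\}$. By \eqref{mu}, the series $\sum_m\mu_mx^m$ is the reciprocal of $\sum_mx^m/m!^2$. As all the zeros of $J_0$ are real, we obtain
\begin{align}\label{diagonal}
\sum_{m\geq0}\mu_m(-a^2)^m&=\frac1{J_0(2a)}, & 0&\leq a<\rho .
\end{align}
The numbers $m!^2|\mu_m|$ are those studied in \cite{CSV}. The next section shows that no family of diagrams has a slower exponential decay than the diagonals.

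\section{Transfer operators and the estimate of the M\"obius sums}\label{transfer}

The alternating sum \eqref{mu} contains a great deal of cancellation. We first carry out this cancellation exactly, and only afterwards take norms.

\subsection{Recursion relations}

\begin{definition}
Let $R$ be a diagram in $I\times I'$, and let $X\subset I$ and $Y\subset I'$ be sets of marked columns and marked rows. We put
\begin{align*}
\varepsilon_R=\varepsilon_R(X,Y):=\sum_c(-1)^{|c|},
\end{align*}
where $c$ runs over the chains in $R$ that meet every marked column and every marked row. In $\varepsilon_{R^{k,l}}$ it is understood that the remaining rows and columns keep their marks.
\end{definition}

Take $I=\{1,\dots,p\}$ and $I'=\{1,\dots,p'\}$. Suppose that the first row of $R$ has $k\geq1$ points and the first column has $l\geq1$ points. By \eqref{rect} these points are $(1,1),\dots,(k,1)$ and $(1,1),\dots,(1,l)$, and the whole rectangle $\{1,\dots,k\}\times\{1,\dots,l\}$ lies in $R$. We then say that $R$ is of type $(k,l)$.

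\begin{lemma}\label{recursion}
\begin{enumerate}
\item If the first column of $R$ is empty, then $\varepsilon_R=0$ for $1\in X$ and $\varepsilon_R=\varepsilon_{R^{1,0}}$ for $1\notin X$. The same holds for rows.
\item Let $R$ be of type $(k,l)$. Put $\chi=1$ if $\{1,\dots,k\}\subset X$ and $\chi=0$ otherwise, and define $\chi'$ in the same way from $l$ and $Y$. Then
\begin{align}
\varepsilon_R&=(-1)^k\chi\,\varepsilon_{R^{k,1}}, &&\text{if }1\notin Y,\label{rec1}\\
\varepsilon_R&=(-1)^l\chi'\,\varepsilon_{R^{1,l}}, &&\text{if }1\notin X,\label{rec2}\\
\varepsilon_R&=-(-1)^{k+l}\chi\chi'\,\varepsilon_{R^{k,l}}, &&\text{if }1\in X\text{ and }1\in Y.\label{rec3}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is immediate from the definition.

Suppose that $1\notin Y$. The point $(1,1)$ is the least element of $R$, so it can be added to or removed from any chain, and this changes the sign. If $1\notin X$ all terms cancel in this way. If $1\in X$, the terms that remain are the chains that meet the first column in $(1,1)$ alone, so that $\varepsilon_R=-\varepsilon_{R^{1,0}}$. We repeat the argument with $(2,1),\dots,(k,1)$. The first row is then empty and unmarked, and deleting it gives \eqref{rec1}. Formula \eqref{rec2} is symmetric.

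To prove \eqref{rec3} we adjoin the point $\infty:=(p+1,p'+1)$. Put $S(i,i')=1$ if $i\leq i'$ and no element of $X$ lies strictly between $i$ and $i'$, and put $S(i,i')=0$ otherwise. Define $S'$ likewise from $Y$. For $(i,j)\in R$, let $F(i,j)$ be the sum of $(-1)^{|c|}$ over the chains $c\subset R$ with least element $(i,j)$ that meet all marked columns beyond $i$ and all marked rows beyond $j$. Let $F(\infty):=1$. Sorting these chains by their second element, taken to be $\infty$ when there is none, we get
\begin{align}\label{linear}
\sum_{(i',j')\in R\cup\{\infty\}}S(i,i')S'(j,j')F(i',j')&=0, & (i,j)&\in R .
\end{align}
Sorting the chains of $R^{k,l}$ by their first element, we get
\begin{align}\label{tail}
\varepsilon_{R^{k,l}}=\sum_{\substack{(i',j')\in R\cup\{\infty\}\\ i'>k,\ j'>l}}S(k,i')S'(l,j')F(i',j').
\end{align}
Moreover $\varepsilon_R=F(1,1)$, because a chain that meets both the first row and the first column contains $(1,1)$.

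Let $t$ be the largest integer with $t\leq k$ and $\{1,\dots,t-1\}\subset X$. Then $t\in X$ if and only if $\chi=1$, and in that case $t=k$. Write $\delta_i$ for the indicator function of $\{i\}$. We have $S(i,\cdot)=\delta_i+\delta_{i+1}$ if $i+1\in X$, and $S(i,\cdot)=\delta_i+S(i+1,\cdot)$ if $i+1\notin X$. Therefore the following sum telescopes:
\begin{align*}
\sum_{i=1}^t(-1)^{i-1}S(i,\cdot)&=\delta_1+a, & a(i')&:=\begin{cases}(-1)^{k-1}\chi\,S(k,i'), & i'>k,\\ 0, & i'\leq k.\end{cases}
\end{align*}
For the rows we find in the same way $t'\leq l$ and a sum $\delta_1+b$, where $b(j')=(-1)^{l-1}\chi'S'(l,j')$ for $j'>l$ and $b(j')=0$ otherwise. Multiply \eqref{linear} by $(-1)^{i+j}$ and sum over the rectangle $\{1,\dots,t\}\times\{1,\dots,t'\}\subset R$. This gives
\begin{align*}
\sum_{(i',j')\in R\cup\{\infty\}}\big(\delta_1(i')+a(i')\big)\big(\delta_1(j')+b(j')\big)F(i',j')=0 .
\end{align*}
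The mixed terms vanish, since $R\cup\{\infty\}$ contains no point $(1,j')$ with $j'>l$ and no point $(i',1)$ with $i'>k$. By \eqref{tail}, what is left is $F(1,1)+(-1)^{k+l}\chi\chi'\varepsilon_{R^{k,l}}=0$.
\end{proof}

\subsection{Transfer operators}

\begin{definition}
On $L^2[0,1]$ we consider the operators
\begin{align*}
(Af)(u)&:=\int_u^1f(u')\,\d u', & (Df)(u)&:=\int_0^uf(u')\,\d u', & E&:=A+D .
\end{align*}
For $X\subset I$, let $V_X:=\prod_{i\in I}V_i$, with the factors in increasing order of $i$ from left to right, where $V_i=D$ for $i\in X$ and $V_i=A$ for $i\notin X$. The transfer operator of a diagram $R$ in $I\times I'$ is the operator on $L^2([0,1]^2)$ given by
\begin{align*}
K_R:=\sum_{X\subset I,\ Y\subset I'}\varepsilon_R(X,Y)\,V_X\otimes V_Y .
\end{align*}
\end{definition}

Notice that $A=D^*$ and that $E$ is the orthogonal projection on the constants. When $I$ and $I'$ are both empty, $K_R=\I$. Summing Lemma \ref{recursion} over the marks we obtain

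\begin{pro}\label{Krec}
If the first column of $R$ is empty then $K_R=(A\otimes\I)K_{R^{1,0}}$. If the first row is empty then $K_R=(\I\otimes A)K_{R^{0,1}}$. If $R$ is of type $(k,l)$ then
\begin{align}\label{K}
K_R=\big((-D)^k\otimes A\big)K_{R^{k,1}}+\big(A\otimes(-D)^l\big)K_{R^{1,l}}-\big((-D)^k\otimes(-D)^l\big)K_{R^{k,l}} .
\end{align}
In particular, for type $(1,1)$,
\begin{align}\label{G}
K_R&=-GK_{R^{1,1}}, & G&:=E\otimes E-A\otimes A .
\end{align}
\end{pro}

The M\"obius sums are matrix elements of these operators.

\begin{pro}\label{element}
Let $m,r\geq1$, and let $R$ be a diagram in $\{0,\dots,m\}\times\{0,\dots,r\}$ that contains $(0,0)$ and $(m,r)$. Then either $\mu(R)=0$ or
\begin{align}\label{muK}
\mu(R)=\pm\big\langle1,(D^{a}\otimes D^{b})\,K_{R'}\,(D^{a'}\otimes D^{b'})1\big\rangle,
\end{align}
for some integers $a,a',b,b'\geq0$ and some diagram $R'$ with $m-1-a-a'$ columns and $r-1-b-b'$ rows.
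\end{pro}
\begin{proof}
Take a chain in \eqref{mu}, and let $\Sigma$ be the set of those columns among $1,\dots,m-1$ that it meets. The product $\prod_a1/(i_a-i_{a-1})!$ is the volume of the set of points $u\in[0,1]^m$ such that $u_i<u_{i+1}$ for all $i\in\{1,\dots,m-1\}\setminus\Sigma$. Splitting this set according to $X=\{i:u_i>u_{i+1}\}$, we see that the volume equals $\sum_{X\subset\Sigma}\langle1,V_X1\rangle$, where $V_X$ has $m-1$ factors. The rows are treated in the same way. A chain contains $(0,0)$ and $(m,r)$ exactly when it meets the columns $0,m$ and the rows $0,r$. Hence
\begin{align*}
\mu(R)=-\sum_{\substack{X\subset\{1,\dots,m-1\}\\Y\subset\{1,\dots,r-1\}}}\varepsilon_R\big(X\cup\{0,m\},Y\cup\{0,r\}\big)\,\langle1,(V_X\otimes V_Y)1\rangle .
\end{align*}
Let $R$ be of type $(k,l)$ and apply \eqref{rec3}. It forces the first $k$ columns and the first $l$ rows to be marked, and replaces $R$ by $R^{k,l}$.

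If $k=m+1$ and $l=r+1$, we get \eqref{muK} with $a=m-1$, $b=r-1$ and $a'=b'=0$. If just one of these two equalities holds, then $R^{k,l}$ has no points but has a marked row or column, and $\mu(R)=0$. In the remaining case $R^{k,l}$ contains $(m,r)$, and its last row and last column are marked. Let them have $k'$ and $l'$ points respectively. We apply \eqref{rec3} to $R^{k,l}$ rotated through $\pi$, and obtain \eqref{muK} with $(a,b,a',b')=(k-1,l-1,k'-1,l'-1)$.
\end{proof}

\subsection{Norm estimates}

The number $\rho^{-2}$ is an eigenvalue of $G$, and this is how $j_0$ enters the problem. We need a bound for all the powers of $G$ with a good constant.

\begin{lemma}\label{powers}
For every $t\geq1$ we have $\rho^{2t}\|G^t\|\leq1.3$.
\end{lemma}
\begin{proof}
See Appendix \ref{proofs}.
\end{proof}

We now show that every other step of the recursion contracts enough to absorb this constant.

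\begin{pro}\label{norm}
Let $\gamma:=1.204$, and let $0<\sigma,\sigma'\leq\gamma$ satisfy $\sigma\sigma'=\rho^2$. For a diagram $R$ with $p$ columns and $p'$ rows put $N(R):=\sigma^p\sigma'^{\,p'}\|K_R\|$. Then $N(R)\leq1.3$, and $N(R)\leq1$ unless $R$ is of type $(1,1)$.
\end{pro}
\begin{proof}
The Volterra operator has norm $\|D\|=2/\pi$, see \cite{Halmos}. The kernel of $D^k$ is $(u-u')_+^{k-1}/(k-1)!$, so the squares of the Hilbert--Schmidt norms of $D$, $D^2$ and $D^3$ are $1/2$, $1/12$ and $1/120$. The numbers $d_k:=\gamma^k\|D^k\|=\gamma^k\|A^k\|$ satisfy $d_{k+1}\leq d_1d_k$, and therefore
\begin{align}\label{dk}
d_1&\leq0.767, & d_2&\leq0.419, & d_k&\leq0.16\quad\text{for }k\geq3 .
\end{align}
We use induction on $p+p'$, the case $p=p'=0$ being trivial. We write $N_{i,j}:=N(R^{i,j})$.

\begin{enumerate}
\item Let $R$ be of type $(1,1)$. By \eqref{G}, $K_R=(-G)^tK_{R^{t,t}}$ for some $t\geq1$ such that $R^{t,t}$ is not of type $(1,1)$. Lemma \ref{powers} gives $N(R)\leq1.3\,N_{t,t}\leq1.3$.

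\item If the first row or the first column is empty, then $N(R)\leq1.3\,d_1<1$.

\item Let $R$ be of type $(k,l)$ with $k,l\geq2$. The diagrams $R^{k,1}$ and $R^{1,l}$ are not both of type $(1,1)$. Otherwise $(k+1,2)$ and $(2,l+1)$ would lie in $R$, and \eqref{rect} would give $(k+1,3)\in R$, which is a second point in the first column of $R^{k,1}$. Thus, by \eqref{K},
\begin{align*}
N(R)\leq d_1d_2(N_{k,1}+N_{1,l})+d_2^2N_{k,l}\leq2.3\,d_1d_2+1.3\,d_2^2<0.97 .
\end{align*}

\item Let $R$ be of type $(k,1)$ with $k\geq2$. Formula \eqref{K} becomes
\begin{align}\label{k1}
K_R=\big((-D)^k\otimes E\big)K_{R^{k,1}}-(A\otimes D)K_{R^{1,1}} .
\end{align}
Again $R^{k,1}$ and $R^{1,1}$ are not both of type $(1,1)$, because $(2,2),(k+1,2)\in R$ implies $(3,2)\in R$. For $k\geq3$ it follows that
\begin{align*}
N(R)\leq\gamma d_kN_{k,1}+d_1^2N_{1,1}\leq0.193+0.589\cdot1.3<0.96 .
\end{align*}

For $k=2$ we use the fact that the two terms of \eqref{k1} are not far from orthogonal. Indeed, $(D^2\otimes E)^*(A\otimes D)=A^3\otimes ED$ and $\|ED\|=\|A1\|=1/\sqrt3$. Expanding the square of the norm, we find
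\begin{align}\label{gram}
\begin{aligned}
N(R)^2&\leq\gamma^2d_2^2N_{2,1}^2+d_1^4N_{1,1}^2+\tfrac{2}{\sqrt3}\gamma^2d_3N_{2,1}N_{1,1}\\
&\leq0.256\,N_{2,1}^2+0.347\,N_{1,1}^2+0.268\,N_{2,1}N_{1,1}.
\end{aligned}
\end{align}
There are four possibilities.
\begin{enumerate}
\item $(2,2)\notin R$. The first column of $R^{1,1}$ is then empty, so that $K_R=(D^2\otimes E-A^2\otimes D)K_{R^{2,1}}$. The kernels of $D^2$ and $A^2$ have disjoint supports. Hence the square of the Hilbert--Schmidt norm of the first factor is $\frac1{12}(1+\frac12)=\frac18$, and $N(R)\leq1.3\,\gamma^3/\sqrt8<0.81$.

\item $R^{1,1}$ is of type $(1,1)$. The first row of $R^{2,1}$ is then empty, so that
\begin{align*}
K_R=\big(D^2\otimes EA+AE\otimes DE-A^2\otimes DA\big)K_{R^{2,2}} .
\end{align*}
The first factor has the kernel $(u-u')_+v'+(1-u)v-(u'-u)_+\min(v,v')$. The integral of its square is
\begin{align*}
\frac1{36}+\frac19+\frac1{72}+2\cdot\frac1{24}\cdot\frac14-2\cdot\frac18\cdot\frac5{24}=\frac{35}{288}.
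\end{align*}
Hence $N(R)\leq1.3\,\gamma^4\sqrt{35/288}<0.96$.

\item $(2,2)\in R$ and $R^{2,1}$ is of type $(1,1)$. Then $(3,2)\in R$, while $(4,2)\notin R$ and $(3,3)\notin R$. By \eqref{rect} also $(2,3)\notin R$. So $R^{1,1}$ is of type $(2,1)$ and falls under case (a), which gives $N_{1,1}\leq0.81$. Together with $N_{2,1}\leq1.3$, inequality \eqref{gram} yields $N(R)^2<0.95$.

\item Neither $R^{1,1}$ nor $R^{2,1}$ is of type $(1,1)$. Then $N_{1,1},N_{2,1}\leq1$, and \eqref{gram} yields $N(R)^2<0.88$.
\end{enumerate}

\item Type $(1,l)$ with $l\geq2$ is obtained from the previous case by exchanging rows and columns.\qedhere
\end{enumerate}
\end{proof}

We can now prove the estimate on which the rest of the paper depends.

\begin{theorem}\label{mobius}
Let $\kappa:=1.001$. For every diagram $R$ in $\{0,\dots,m\}\times\{0,\dots,r\}$ that contains $(0,0)$ and $(m,r)$,
\begin{align}\label{main}
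|\mu(R)|\leq2\,\rho^{-m-r}\kappa^{-|m-r|}.
\end{align}
\end{theorem}
\begin{proof}
By symmetry we may assume $m\geq r$. Take $\sigma=\rho\kappa$ and $\sigma'=\rho/\kappa$. Both are less than $\gamma$, since $\rho=1.20241\dots$. If $r=0$ then $R$ is the whole row, so $|\mu(R)|=1/m!\leq2\sigma^{-m}$. If $r\geq1$, Propositions \ref{element} and \ref{norm} and the inequality $d_1<1$ give $\sigma^{m-1}\sigma'^{\,r-1}|\mu(R)|\leq1.3$. This implies \eqref{main}, because $1.3\,\rho^2<2$.
\end{proof}

\section{Existence of the factorization and Baxter's theorem}\label{baxter}

We return to the weight \eqref{weight}. For $0\leq q<1$ we use the notation
\begin{align*}
\Lambda(q):=2\sum_{m,r\geq0}q^{m+r}\kappa^{-|m-r|}=\frac{2(\kappa+q)}{(\kappa-q)(1-q^2)}\leq\min\Big\{\frac2{(1-q)^2},\frac{4002}{1-q^2}\Big\}.
\end{align*}

\subsection{A sharp condition for quasi-definiteness}

\begin{theorem}\label{factorization}
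Let $\tn h\leq M<j_0$ and $q:=M/j_0$. Then the complex weight $\Exp h$ is quasi-definite, and
\begin{align}\label{inverse}
\|T_n^{-1}\|_p&\leq\Lambda(q), & n&\geq1, & 1&\leq p\leq\infty .
\end{align}
For every $n\geq1$ there is an $h$ with $\tn h=j_0$ and $\Delta_n=0$.
\end{theorem}
\begin{proof}
We have $\|h_\pm\|_W\leq q\rho$. Summing \eqref{words} over $s'$ and using \eqref{main}, we get
\begin{align}\label{Z}
\|Z_n^{m,r}\|_1\leq2\,q^{m+r}\kappa^{-|m-r|}.
\end{align}
So the series in \eqref{taylor} converges on an open bidisk that contains the point $(1,1)$. Its product with $T_n(\Exp{xh_++yh_-})$ equals $\I$ near the origin, and hence on the whole bidisk. Setting $x=y=1$, we conclude that $T_n$ is invertible and that \eqref{inverse} holds for $p=1$. Replacing $h(z)$ by $h(z^{-1})$ transposes $T_n$, which gives $p=\infty$. The other values of $p$ follow by interpolation.

For $h=\rho(z^n-z^{-n})$ we have $T_n=J_0(2\rho)\,\I=0$, which proves the last statement.
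\end{proof}

For a positive weight the determinants never vanish. Nevertheless, the zero that we have just found for a complex weight is still visible in the $\ell^1$ norm.

\begin{pro}\label{lower}
Let $0<M<j_0$. The supremum of $\|T_n(\Exp h)^{-1}\|_1$, taken over all $n$ and all real trigonometric polynomials $h$ with zero mean and $\|h\|_W=M$, is at least $1/J_0(M)$.
\end{pro}
\begin{proof}
Put $a=M/2$ and $q=M/j_0$, and fix integers $t,L\geq1$. We define
\begin{align*}
k_i&:=(2t+1)^i, & Q&:=\frac1L\sum_{i=1}^Lz^{k_i}, & s&:=tk_L, & n&:=2s+1, & h_+&:=az^nQ, & h_-&:=\overline{h_+}.
\end{align*}
Consider the column $s$ of $Z_n^{m,r}$ for $m,r\leq t$. In every nonzero term of \eqref{words}, each $\nu_b$ and each $\nu'_b$ has the form $n+k_i$. Therefore $\sum_{b\leq i}\nu_b-\sum_{b\leq j}\nu'_b$ differs from $(i-j)n$ by at most $s$, so it lies in $[-s,s]$ if and only if $i=j$. Thus the column vanishes when $m\neq r$. When $m=r$ all the diagrams are diagonal, and the column is the coefficient vector of $\mu_ma^{2m}z^s|Q|^{2m}$. Using \eqref{Z} for the remaining terms, we obtain
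\begin{align*}
\|T_n^{-1}\|_1\geq\Big\|\sum_{m=0}^t\mu_ma^{2m}|Q|^{2m}\Big\|_W-2\sum_{\max(m,r)>t}q^{m+r}.
\end{align*}
Expand $|Q|^{2m}=Q^m\bar Q^m$ into $L^{2m}$ monomials, and let $Q_m$ be the sum of those whose $2m$ indices are distinct. As $L\to\infty$ we have $\|Q_m\|_W\to1$ and $\||Q|^{2m}-Q_m\|_W\to0$. A frequency of $Q_m$, written in base $2t+1$ with digits in $\{-t,\dots,t\}$, has exactly $2m$ nonzero digits. Hence $Q_0,\dots,Q_t$ have disjoint spectra, and the first term on the right tends to $\sum_{m\leq t}|\mu_m|a^{2m}$. We now let $t\to\infty$ and use \eqref{diagonal}.
\end{proof}

Since $j_0$ is a simple zero of $J_0$, the growth $1/(j_0-M)$ of the bound \eqref{inverse} for $p=1$ is optimal, even among positive weights.

\subsection{The quantitative Baxter theorem}

\begin{theorem}\label{quantitative}
The quantity $B(M)$ defined in \eqref{defB} is finite if and only if $M<j_0$. For $0<M<j_0$ and $q=M/j_0$,
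\begin{align}\label{twosided}
\frac12\log\frac1{2J_0(M)}\leq B(M)\leq\kappa\Exp{M}q\,\Lambda(q)\leq\frac{CM}{j_0-M},
\end{align}
where $C$ is an absolute constant.
\end{theorem}
\begin{proof}
Let $\tn h\leq M<j_0$, with $h$ possibly complex. We apply \eqref{words} to the entry $(0,n)$ of $T_{n+1}^{-1}$, for $n\geq1$. A pair $(\nu,\nu')$ contributes only if $n=\sum_b\nu'_b-\sum_a\nu_a$. It therefore contributes for at most one value of $n$, and only when $r\geq1$. Since the bound \eqref{main} does not depend on the diagram,
\begin{align}\label{corner}
\sum_{n\geq1}\big|(T_{n+1}^{-1})_{0,n}\big|\leq2\sum_{m\geq0,\ r\geq1}q^{m+r}\kappa^{-|m-r|}\leq\kappa q\,\Lambda(q).
\end{align}
For real $h$, Proposition \ref{basic} gives $H_n\leq\|w\|_W\leq\Exp M$, and the upper bound follows from \eqref{alpha}.

By \eqref{converse} and Proposition \ref{lower} we have $2\Exp{2B(M)}\geq1/J_0(M)$, which is the lower bound. It tends to infinity as $M$ increases to $j_0$. As $B$ is nondecreasing, $B(M)=\infty$ for all $M\geq j_0$.
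\end{proof}

Because the estimates hold for complex weights, they also give stability.

\begin{cor}\label{lipschitz}
For every $M<j_0$ there is a constant $C_M$ such that any two functions $h,h'$ as in \eqref{weight}, real or complex, with $\tn h,\tn{h'}\leq M$ satisfy
\begin{align*}
\sum_{n\geq1}|\alpha_n(h)-\alpha_n(h')|\leq C_M\tn{h-h'}.
\end{align*}
The same holds for $\tilde\alpha_n$.
\end{cor}
\begin{proof}
Fix $M'$ with $M<M'<j_0$. By \eqref{alpha}, \eqref{inverse} and \eqref{corner}, the sum $\sum_n|\alpha_n|$ is bounded by a constant $C'$ on the complex ball of radius $M'$. Let $h\neq h'$, and take finitely many unimodular numbers $\omega_n$. The function $\zeta\mapsto\sum_n\omega_n\alpha_n(h+\zeta(h'-h))$ is holomorphic and bounded by $C'$ at the points whose distance from $[0,1]$ is less than $(M'-M)/\tn{h-h'}$. Cauchy's estimate for its derivative gives the claim with $C_M=C'/(M'-M)$.
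\end{proof}

Baxter's inequality compares the coefficients of the finite and the infinite predictors. In our range it holds for all $n$, with a constant that depends only on the norm of $\log w$.

\begin{cor}
Let $h$ be real with $\|h\|_W\leq M<j_0$. Write $P_n^*=\sum_{k=0}^na_{n,k}z^k$ and $\Exp{-h_+}=\sum_{k\geq0}a_kz^k$. Then, for every $n\geq1$,
\begin{align*}
\sum_{k=1}^n|a_{n,k}-a_k|\leq\Exp M\Lambda(M/j_0)\sum_{k>n}|a_k| .
\end{align*}
\end{cor}
\begin{proof}
The Fourier coefficients of $wP_n^*$ and of $w\Exp{-h_+}=\Exp{h_-}$ with indices $1,\dots,n$ vanish, and $a_{n,0}=a_0=1$. Hence $\sum_{k=1}^nc_{s-k}(a_{n,k}-a_k)=\sum_{k>n}c_{s-k}a_k$ for $1\leq s\leq n$. The matrix of this system is $T_n$, so \eqref{inverse} applies.
\end{proof}

\paragraph{Observations}
\begin{enumerate}
\item The weights with $\|h\|_W\leq j_0$ have $\|w\|_W$, $\|1/w\|_W$, $\|\Exp{\pm h_+}\|_W$, $\max w$ and $1/\min w$ all bounded by $\Exp{j_0}$. By Theorem \ref{quantitative}, upper bounds on all these quantities together do not imply any bound on $\sum_n|\alpha_n|$.
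\item Theorem \ref{quantitative} determines the set on which $B$ is finite. The exact rate at which $B(M)$ diverges as $M\to j_0$ lies between the two bounds in \eqref{twosided}, and we have not determined it.
\end{enumerate}

\subsection{The $\tau$-functions of the Toeplitz lattice}

Consider complex times $t=\{t_{1j},t_{2j}\}_{j\geq1}$ and the weight $\Exp h$ with $h=\sum_{j\geq1}(t_{1j}z^j-t_{2j}z^{-j})$. By Heine's formula its Toeplitz determinants are the partition functions of the unitary one-matrix model,
\begin{align*}
\tau_n(t):=\Delta_n=\int_{U(n)}\exp\Big(\sum_{j\geq1}\operatorname{tr}\big(t_{1j}U^j-t_{2j}U^{-j}\big)\Big)\d U,
\end{align*}
where $\d U$ is the normalized Haar measure. They are $\tau$-functions of the Toeplitz lattice, and wherever they do not vanish the two families of Verblunsky coefficients solve the equations of that lattice \cite{AvM,AFM}. Theorem \ref{factorization} and Corollary \ref{lipschitz} give at once

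\begin{cor}
No function $\tau_n$ vanishes in the domain
\begin{align*}
\sum_{j\geq1}|t_{1j}|&<\frac{j_0}2, & \sum_{j\geq1}|t_{2j}|&<\frac{j_0}2 .
\end{align*}
In this domain the solution $\{\alpha_n(t),\tilde\alpha_n(t)\}_{n\geq1}$ has no singularities and belongs to $\ell^1$. For each $n$, the function $\tau_n$ has a zero on the boundary of the domain.
\end{cor}

\begin{appendices}
\section{Proofs}\label{proofs}

\paragraph{Proof of Proposition \ref{basic}}
The orthogonality relations say that $T_{n+1}$ sends the coefficient vector of $P_n$ to a multiple of $e_n$. As $P_n$ is monic, Cramer's rule shows that the multiple is $H_n$, and this gives the formula for $\alpha_n$. The number $H_n$ is the Schur complement of $T_n$ in $T_{n+1}$, which gives the inequality in \eqref{alpha}.

Now let $h$ be real. Then $H_n=\int_\T|P_n|^2w$ is the minimum of this integral over monic polynomials of degree $n$, so $H_n\leq c_0\leq\|w\|_W$. Since $P_n^*(0)=1$ and $h$ has zero mean, Jensen's inequality gives
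\begin{align*}
H_n=\int_\T|P_n^*|^2w\geq\exp\int_\T\big(2\log|P_n^*|+h\big)\geq1 .
\end{align*}
The Christoffel--Darboux formula \cite[Section 2.2]{Simon} reads
\begin{align*}
\sum_{s,s'=0}^{n-1}(T_n^{-1})_{s,s'}z^s\bar\zeta^{s'}=\frac{P_n^*(z)\overline{P_n^*(\zeta)}-P_n(z)\overline{P_n(\zeta)}}{H_n(1-z\bar\zeta)} .
\end{align*}
Expanding $(1-z\bar\zeta)^{-1}$ and comparing coefficients, we see that every column of $T_n^{-1}$ has $\ell^1$ norm at most $2\|P_n\|_W^2/H_n$. Finally, \eqref{szego} gives $\|P_n\|_W\leq\prod_{k\leq n}(1+|\alpha_k|)$, and \eqref{converse} follows.

\paragraph{Proof of Lemma \ref{powers}}
Put $\lambda:=\rho^2=1.445796\dots$. On $[0,1]^2$ we use the functions $\xi=(1-u)(1-v)$ and $\eta=uv$. They satisfy
\begin{align}\label{monomials}
(A\otimes A)\xi^m&=\frac{\xi^{m+1}}{(m+1)^2}, & (D\otimes D)\eta^m&=\frac{\eta^{m+1}}{(m+1)^2}, & \int\xi^m=\int\eta^m&=\frac1{(m+1)^2}.
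\end{align}

We first treat $t\leq3$. In a kernel, $\xi$ is evaluated at the first pair of variables and $\eta$ at the second pair $(u',v')$. The kernel of $G$ is the indicator function of a set of measure $3/4$, so $\lambda\|G\|\leq\lambda\sqrt{3/4}<1.26$. The kernel of $G^2$ is $1-\xi-\eta+(u'-u)_+(v'-v)_+$. Hence
\begin{align*}
\|G^2\|_{\HS}^2=\frac{25}{72}+2\Big(\frac1{36}-\frac2{64}\Big)+\frac1{144}=\frac{25}{72},
\end{align*}
and $\lambda^2\|G^2\|<1.24$. The kernel of $G^3+A^3\otimes A^3$ is $(1-\xi)(1-\eta)+(\xi^2+\eta^2-1)/4$. By \eqref{monomials} the integral of its square is $2447/14400<0.17$. Hence $\lambda^3\|G^3\|\leq\lambda^3(\sqrt{0.17}+1/120)<1.28$.

For $t\geq4$ we separate the leading eigenvalue. Let
\begin{align*}
f&:=\sum_{m\geq0}\frac{(-\lambda\xi)^m}{m!^2}=J_0\big(j_0\sqrt\xi\big), & g&:=J_0\big(j_0\sqrt\eta\big).
\end{align*}
By \eqref{monomials} we have $\lambda(A\otimes A)f=1-f$. Evaluating this at $u=v=0$ gives $\lambda\int f=1-J_0(j_0)=1$. Therefore $\lambda Gf=f$, and in the same way $\lambda G^*g=g$. In particular $g^\perp$ is invariant under $G$. We also have $G^*(1-\xi)=\frac34-uv+(u-u^2/2)(v-v^2/2)$. Termwise integration now yields
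\begin{align*}
\|f\|^2=\|g\|^2&=\sum_{m\geq0}\frac{(2m)!\,(-\lambda)^m}{m!^4(m+1)^2}=0.53902\dots,\\
\langle f,g\rangle&=\sum_{m\geq0}\frac{(-\lambda)^m}{m!\,(m+1)!}=0.43175\dots,\\
\langle1-\xi,Gg\rangle&=\sum_{m\geq0}\frac{(-\lambda)^m}{m!^2}\Big[\frac3{4(m+1)^2}-\frac1{(m+2)^2}+\Big(\frac1{m+2}-\frac1{2m+6}\Big)^2\Big]=0.45892\dots.
\end{align*}
In each series the terms with $m\geq8$ contribute less than $10^{-5}$, and only four decimals are used below.

Let $\hat g:=g/\|g\|$. Since $\|1-\xi\|^2=11/18$, the Cauchy--Schwarz inequality gives
\begin{align*}
\|G\hat g\|^2\geq\frac{18}{11}\cdot\frac{0.4589^2}{0.5391}>0.6392 .
\end{align*}
For a unit vector $\phi\perp g$ we have $\|G\phi\|^2+\|G\hat g\|^2\leq\|G\|_{\HS}^2=3/4$, and so $\|\lambda G\phi\|^2<0.232$. It follows that for $t\geq4$ the restriction of $(\lambda G)^t$ to $g^\perp$ has norm less than $0.232^2<0.054$.

Next, write $\hat g=f_0+\phi_0$ with $f_0:=\|g\|f/\langle f,g\rangle$. Then $\phi_0\perp g$ and
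\begin{align*}
\|f_0\|&=\frac{\|g\|^2}{\langle f,g\rangle}<1.25, & \|\phi_0\|&=\sqrt{\|f_0\|^2-1}<0.75 .
\end{align*}
As $\lambda Gf_0=f_0$, we get $\|(\lambda G)^t\hat g\|\leq1.25+0.75\cdot0.054=1.2905$. Decomposing an arbitrary vector along $\hat g$ and $g^\perp$, we conclude that
\begin{align*}
\|(\lambda G)^t\|^2\leq1.2905^2+0.054^2<1.3^2 .
\end{align*}
\end{appendices}

\end{document}
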